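\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title[Convex conductors and equipotential surfaces]{Convex conductors and equipotential surfaces\\ in the Born-Infeld model and in other nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Maxwell's theory the equipotential surfaces of a charged convex conductor are convex. We prove that this is false in the electrostatic Born-Infeld model in every dimension $N\ge3$. It fails for a circular cone of any aperture carrying any nonzero charge, and it fails for a generic convex conductor. We then determine all the quasilinear elliptic equations
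\[
\tr\big(A(\nabla u)D^2u\big)=f(u,\nabla u),\qquad \partial_uf\ge0,
\]
whose classical solutions without critical points in convex rings have convex level sets. For isotropic equations and $N\ge3$, the sufficient conditions given by Korevaar in 1990 turn out to be necessary. Convexity is lost for all nonlinear Taylor approximations of the Born-Infeld operator, and for the $(m,q)$-Laplacian it holds exactly when $|q-m|\le1$.

\medbreak
\noindent{\sc R\'esum\'e.}
Dans la th\'eorie de Maxwell, les surfaces \'equipotentielles d'un conducteur convexe charg\'e sont convexes. Nous montrons que, pour $N\ge3$, cette propri\'et\'e est g\'en\'eriquement fausse dans le mod\`ele de Born-Infeld. Nous d\'eterminons ensuite toutes les \'equations quasi lin\'eaires de la forme ci-dessus dont les solutions classiques sans point critique dans les anneaux convexes ont des ensembles de niveau convexes.
\end{abstract}

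\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is about the shape of the field around a charged convex conductor. Let $K\subset\R^N$, $N\ge3$, be a convex body, i.e., a compact convex set with nonempty interior, and let $Q>0$. In the Born-Infeld theory a charge distribution $\rho$ on $\partial K$ generates the potential $\phi_\rho$ which minimizes
\[
\mathcal I_\rho(\phi)=\int_{\R^N}\Big(1-\sqrt{1-|\nabla\phi|^2}\Big)\,dx-\int\phi\,d\rho .
\]
Bonheure, d'Avenia, Pomponio and Reichel \cite{BDPR} proved that all least-energy distributions of total charge $Q$ generate the same \emph{equilibrium potential} $\phi_{K,Q}$, and that for some $\lambda>0$ it satisfies
\begin{equation}\label{BI}\tag{$\mathcal{BI}$}
\left\{\begin{array}{rcll}
\dv\left(\dfrac{\nabla\phi}{\sqrt{1-|\nabla\phi|^2}}\right)&=&0&\text{in }\R^N\setminus K,\\[4mm]
\phi&=&\lambda&\text{in }K,\\[1mm]
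\displaystyle\lim_{|x|\to\infty}\phi(x)&=&0.
\end{array}\right.
\end{equation}
Outside $K$ its graph is thus a maximal hypersurface of Minkowski space.

For the Laplacian, the potential of a convex conductor is \emph{quasi-concave}: all the sets $\{\phi\ge t\}$ are convex. This is the theorem of Gabriel \cite{Ga} and Lewis \cite{Le}, which lies behind the Brunn-Minkowski theory of capacity \cite{Bo,Je}. In rings bounded by two convex surfaces it also holds for the $m$-Laplacian \cite{Le} and for the minimal surface equation \cite{Sh,Ko}. The Born-Infeld operator violates the structure condition of \cite{Ko}, and to the best of our knowledge two questions have remained open. Is $\phi_{K,Q}$ quasi-concave? And which quasilinear equations do satisfy the theorem of Gabriel and Lewis? We answer both.

\medskip

The first group of results concerns the equilibrium potential. For every $N\ge3$ we show that
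\begin{itemize}
\item[(i)] if $K$ has a round tip, for instance if $K$ is a circular cone of finite height, then for every $Q>0$ all the equipotential surfaces close enough to $K$ are non-convex, cf. Theorem~\ref{th:tip};
\item[(ii)] for each $Q>0$ the bodies $K$ for which $\phi_{K,Q}$ is not quasi-concave form an open and dense set, and for a Baire generic $K$ quasi-concavity fails for all $Q>0$, cf. Theorem~\ref{th:generic}.
\end{itemize}
The second group concerns, for $N\ge2$, the general equation
\begin{equation}\label{E}\tag{$\mathcal E$}
\tr\big(A(\nabla u)D^2u\big)=f(u,\nabla u),\qquad \partial_uf\ge0 .
\end{equation}
We say that \eqref{E} has the \emph{convex ring property} if its classical solutions without critical points in convex rings, with constant boundary values increasing outwards, have convex level sets (Definition~\ref{def:ring}). We prove that
\begin{itemize}
\item[(iii)] this property is equivalent to three explicit conditions on $A$ and $f$, cf. Theorem~\ref{th:ring}; it may fail even for $N=2$ and $f=0$, cf. Remark~\ref{rem:plane};
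\item[(iv)] for $N\ge3$ the equation $\dv(a(|\nabla u|)\nabla u)=0$ has this property if and only if
\[
s\longmapsto\sqrt{\frac{a(s)}{a(s)+sa'(s)}}\quad\text{is convex,}
\]
cf. Corollary~\ref{cor:iso}.
\end{itemize}
In the last section we turn to particular media, again with $N\ge3$:
\begin{itemize}
\item[(v)] the convex ring property fails for the Born-Infeld operator and for each of its nonlinear Taylor approximations, even in arbitrarily weak fields, cf. Corollary~\ref{cor:examples}; approximations of high order also lose convexity around a single conductor, cf. Proposition~\ref{pr:approx};
\item[(vi)] it holds for $\Delta_m+\Delta_q$ if and only if $|q-m|\le1$, cf. Corollary~\ref{cor:examples}.
\end{itemize}

The proof of (i) grows out of the main idea of \cite{BDPR}. There, minimizing over the charge makes the potential constant on the conductor, and constancy excludes light rays from its graph. We use constancy a second time, after blowing up at a tip, and find that it now \emph{forces} light rays. A Lorentz transform of the field of a charged wire then shows that the field saturates near the tip at a cubic rate, which is too fast to be compatible with convexity. In (iii) the same mechanism is isolated in a thin ring: convexity is lost along a straight segment of the boundary on which the field strength varies.

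Sufficient conditions for convexity in rings were given by Caffarelli and Spruck \cite{CS}, Korevaar \cite{Ko}, Colesanti and Salani \cite{CoSa}, Bianchini, Longinetti and Salani \cite{BLS} and Bian, Guan, Ma and Xu \cite{BGMX}; see also the book \cite{Ka}. The sufficiency half of (iii) is an adaptation of the envelope method of \cite{CoSa,BLS}, in which convexity with respect to an inverse Hessian plays the same role as in \cite{ALL}. The novelty of (iii) is that the conditions are exact. The earlier counterexamples known to us involve a source term \cite{MS,HNS,Wa} or a Robin boundary condition \cite{ACH}. The last of these also obtains non-convexity from an analysis at corners. Maximal surfaces between two convex plane curves, which is the case $N=2$, were studied by Pyo \cite{Py}.

The regularity theory for \eqref{BI} goes back to Bartnik and Simon \cite{BS}, and Ecker \cite{Ec} showed that isolated singularities are tangent to light cones. For prescribed charges and their light rays we refer to \cite{BDP,BIMM,DM}.

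\section{Equilibrium potentials and convex rings in electrostatic theories}

We write
\[
\M\phi=\dv\Big(\frac{\nabla\phi}{\sqrt{1-|\nabla\phi|^2}}\Big),\qquad
\mathcal J(\phi)=\int_{\R^N}\Big(1-\sqrt{1-|\nabla\phi|^2}\Big)\,dx ,
\]
and for $N\ge3$ we let $\X$ be the set of $1$-Lipschitz functions in $D^{1,2}(\R^N)$. A $C^1$ function is \emph{strictly spacelike} if $|\nabla\phi|<1$. A \emph{light ray} is a segment or half-line along which the function is affine with slope $1$. The distance to a set $S$ is denoted by $d_S$.

For a finite positive measure $\rho$, the functional $\mathcal I_\rho$ has a unique minimizer $\phi_\rho$ in $\X$, see \cite{BDP}. An \emph{equilibrium measure} of charge $Q$ minimizes the energy $-\mathcal I_\rho(\phi_\rho)$ among the positive measures of mass $Q$ on $\partial K$.

\begin{theorem}[\cite{BDPR}]\label{th:known}
Let $N\ge3$, let $K$ be a convex body and let $Q>0$. Equilibrium measures exist and all generate the same potential $\phi=\phi_{K,Q}$. There is $\lambda>0$ such that $\phi=\lambda$ in $K$, $\phi\le\lambda$ in $\R^N$, and $\phi\to0$ at infinity. In $\R^N\setminus K$ the function $\phi$ is smooth and strictly spacelike, and $\M\phi=0$.
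\end{theorem}

For $Q=1$ this is contained in \cite[Sections 3 and 4]{BDPR}. The general case follows from the scaling $\phi\mapsto r\phi(\cdot/r)$, which multiplies the charge by $r^{N-1}$. The last assertion comes from \cite{BS}, once it is observed that a light ray outside $K$ could be prolonged until it either joins two points of $K$ or escapes to infinity, and that neither is possible.

Next we describe the general media we consider. Let $N\ge2$, $0<s_*\le\infty$, and
\[
D=\{\zeta\in\R^N:0<|\zeta|<s_*\}.
\]
Here $s_*$ is the maximal field strength, so that $s_*=1$ in the Born-Infeld theory. In \eqref{E} we assume that $A$ is a smooth field of positive definite symmetric matrices on $D$, and that $f=f(t,\zeta)$ is smooth on $\R\times D$ and nondecreasing in $t$. The unknown $u$ is the potential drop, so it increases away from the inner conductor.

\begin{definition}\label{def:ring}
A \emph{convex ring} is a set $\Omega=\operatorname{int}K_1\setminus K_0$, where $K_0\subset\operatorname{int}K_1$ are convex bodies with smooth boundaries. A \emph{regular solution} in $\Omega$ is a solution $u\in C^2(\overline\Omega)$ of \eqref{E} such that $\nabla u\in D$ in $\overline\Omega$ and $u=t_i$ on $\partial K_i$, for some constants $t_0<t_1$. We extend it by $t_0$ to $K_0$. Equation \eqref{E} has the \emph{convex ring property} if all the sets $\{u\le t\}$ are convex, for every convex ring and every regular solution in it.
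\end{definition}

A regular solution has no critical points, and so $t_0<u<t_1$ in $\Omega$.

\section{Preliminary results}

In this section and the next one $N\ge3$. We collect here a comparison principle, the continuity of $\phi_{K,Q}$ with respect to the conductor, and two bounds near $K$.

\begin{lemma}\label{le:comp}
Let $O$ be a bounded open set and let $v,w\in C(\overline O)\cap C^2(O)$ be strictly spacelike in $O$. If $\M v\ge0\ge\M w$ in $O$ and $v\le w$ on $\partial O$, then $v\le w$ in $O$.
\end{lemma}

\begin{proof}
For $\eps>0$ the function $(v-w-\eps)_+$ has compact support in $O$. Testing $\M v-\M w\ge0$ with it, and using the strict monotonicity of $\zeta\mapsto\zeta/\sqrt{1-|\zeta|^2}$, we see that its gradient vanishes. Hence it is zero.
\end{proof}

\begin{lemma}\label{le:cont}
If $K_j\to K$ are convex bodies converging in the Hausdorff distance and $Q_j\to Q>0$, then $\phi_{K_j,Q_j}\to\phi_{K,Q}$ locally uniformly.
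\end{lemma}

\begin{proof}
Set $\mathcal F(\psi)=\mathcal J(\psi)-Q\min_K\psi$, and let $\rho$ be an equilibrium measure. Then $\mathcal F\ge\mathcal I_\rho$ on $\X$, with equality at $\phi_{K,Q}$ because this function is constant on $K$. So $\phi_{K,Q}$ is the unique minimizer of $\mathcal F$. In the same way $\phi_j=\phi_{K_j,Q_j}$ minimizes the corresponding functional $\mathcal F_j$.

We have $\mathcal F_j(\phi_j)\le0$. On $\X$ we also have $\mathcal J(\psi)\ge\frac12\|\nabla\psi\|_2^2$ and $\|\psi\|_\infty\le C(1+\|\nabla\psi\|_2)$, see \cite[Section 3]{BDPR}. Hence $(\phi_j)$ is bounded in $D^{1,2}(\R^N)$ and in $L^\infty(\R^N)$. Every subsequence therefore has a further one converging weakly and locally uniformly to some $\psi\in\X$. Along it, by the lower semicontinuity of $\mathcal J$,
\[
\mathcal F(\psi)\le\liminf_j\mathcal F_j(\phi_j)\le\lim_j\mathcal F_j(\phi_{K,Q})=\mathcal F(\phi_{K,Q}).
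\]
Thus $\psi=\phi_{K,Q}$.
\end{proof}

Given $K$ and $Q$, we shall work with the potential drop
\[
u=\lambda-\phi_{K,Q}.
\]
It is $1$-Lipschitz and vanishes on $K$, so $0\le u\le d_K$. Moreover $\M u=0$ outside $K$, and $u>0$ there by the strong maximum principle.

\begin{lemma}\label{le:bounds}
\begin{itemize}
\item[(a)] There is $c_0>0$ such that $u\ge c_0d_K$ in $\{d_K\le1\}$.
\item[(b)] If a ball contained in $K$ touches $\partial K$ at $x_1$, with outer unit normal $\nu$, then there is $\kappa>0$ such that $u\big(x_1+(1+\kappa)t\nu\big)\le t$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $c_0=\frac12\min\{u(x):d_K(x)=1\}\in(0,1)$. Given $x$ with $0<d_K(x)\le1$, let $x_0$ be its projection on $K$ and put $e=(x-x_0)/|x-x_0|$. The affine function $y\mapsto c_0(y-x_0)\cdot e$ is at most $c_0d_K$, and hence at most $u$ on the boundary of $\{0<d_K<1\}$. Apply Lemma~\ref{le:comp} and take $y=x$.

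(b) Let $B_R(y)$ be the ball. For $a>0$ the radial function
\[
w(x)=\int_R^{|x-y|}\big(1+(r/a)^{2N-2}\big)^{-1/2}\,dr
\]
solves $\M w=0$ for $|x-y|>R$. If $a$ is large, its limit at infinity exceeds $\lambda$. Then $u\le w$ on $\partial K$ and on all large spheres, and so $u\le w$ outside $K$. The claim follows with $1+\kappa=(1+(R/a)^{2N-2})^{1/2}$.
\end{proof}

\section{Equilibrium potentials near a tip: light rays and loss of convexity}

We write $x=(x',x_N)\in\R^{N-1}\times\R$, and for $\beta>0$ we consider the circular cone
\[
C=\{x\in\R^N:|x'|\le x_N\sinh\beta\}.
\]

\begin{definition}
A convex body $K$ has a \emph{round tip} if, after a rigid motion and for some $\beta>0$, we have $0\in K\subset C$ and some ball contained in $K$ touches $\partial C$.
\end{definition}

Examples are circular cones of finite height, and the convex hull of a ball and a point outside it. We first show that light rays appear at the tip (Lemma~\ref{le:rays}), then we make this quantitative (Proposition~\ref{pr:sat}), and finally we deduce Theorems~\ref{th:tip} and~\ref{th:generic}.

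\begin{lemma}\label{le:rays}
Assume $0\in K\subset C$ and let $u_r(x)=u(rx)/r$. If $r_j\to0$ and $u_{r_j}\to v$ locally uniformly, then $v\ge d_C$ in $\R^N$. In particular, every outer normal of $C$ at its vertex spans a light ray of $v$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ such that $x\cdot e<0$ on $C\setminus\{0\}$. The half-space $H=\{x\cdot e>0\}$ does not meet $K$. For $0<r\le1$ define
\[
c(r)=\inf\Big\{\frac{u(x)}{x\cdot e}:x\in H,\ |x|\le r\Big\}.
\]
Since $d_K(x)\ge d_C(x)\ge x\cdot e$ and $u(te)\le t$, Lemma~\ref{le:bounds}(a) gives $c_0\le c(r)\le1$. As $r$ decreases to $0$, $c(r)$ increases to a limit $c_*$. Setting $\ell(x)=c_*\,x\cdot e$, we have
\begin{equation}\label{eq:v}
v\ge\ell\ \text{ in }H,\qquad v\ge c_0d_C>0\ \text{ on }\partial H\setminus\{0\}.
\end{equation}
It suffices to prove $c_*=1$. Indeed, $v\ge0$, and $d_C(x)$ is the supremum of $(x\cdot e)_+$ over all the vectors $e$ as above. The last assertion then follows because $v(x)\le|x|$. So suppose that $c_*<1$.

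\medskip
\noindent{\sc Step 1:} $v>\ell$ in $H$.

We use Hopf's barrier. By \eqref{eq:v} the set $Z=\{x\in H:v(x)=\ell(x)\}$ is a proper, relatively closed subset of $H$. If it is not empty, there is a closed ball $\overline B_R(y)\subset H$ which meets $Z$ at exactly one point $x_0$, lying on its boundary. Let $B'\subset H$ be a closed ball with centre $x_0$ and radius less than $R/2$, and put
\[
b(x)=e^{-\Lambda|x-y|^2}-e^{-\Lambda R^2}.
\]
As $c_*<1$, the linearization of $\M$ at $\ell$ is an elliptic operator with constant coefficients. So if $\Lambda$ is large and then $\eps>0$ is small, $\ell+\eps b$ is strictly spacelike and $\M(\ell+\eps b)>0$ in $B'$. On the compact set $\partial B'\cap\{b\ge0\}$ we have $v>\ell$. Hence, for small $\eps$, $\ell+\eps b<v$ on all of $\partial B'$. There is then $\eta>0$ such that $\ell+\eps b+\eta\le u_{r_j}$ on $\partial B'$ for large $j$. By Lemma~\ref{le:comp} this inequality holds at $x_0$. Letting $j\to\infty$ gives $\ell(x_0)+\eta\le v(x_0)$, which contradicts $x_0\in Z$.

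\medskip
\noindent{\sc Step 2:} the slope can be improved.

By Step 1 and \eqref{eq:v}, there is $\eta\in(0,1-c_*)$ such that $v\ge\ell+2\eta$ on the closed half-sphere $\overline H\cap\partial B_1$. For large $j$ we thus have $u_{r_j}(x)\ge(c_*+\eta)\,x\cdot e$ on this half-sphere. The same inequality is trivial on $\partial H$. By Lemma~\ref{le:comp} it holds in $H\cap B_1$, which means that $c(r_j)\ge c_*+\eta$. This is absurd, since $c(r_j)\le c_*$.
\end{proof}

Let
\[
L(x)=\frac{|x'|-x_N\sinh\beta}{\cosh\beta}.
\]
This is the maximum of $x\cdot\nu$ over the outer unit normals $\nu$ of $\partial C\setminus\{0\}$. In particular $L\le d_C$.

\begin{proposition}\label{pr:sat}
Assume $0\in K\subset C$. There are $r,\Lambda>0$ such that
\[
u(x)\ge L(x)-\Lambda|x'|^{2N-3}\qquad\text{for }|x|\le r .
\]
\end{proposition}

\begin{proof}
For $r>0$ consider
\[
W_r(\varrho)=\int_0^\varrho\big(1+(\sigma/r)^{2N-4}\big)^{-1/2}\,d\sigma,\qquad
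\psi_r(x)=\frac{W_r(|x'|)-x_N\sinh\beta}{\cosh\beta}.
\]
Here $W_r(|x'|)$ is the potential drop of a charged wire along the $x_N$-axis, and the graph of $\psi_r$ is the image of its graph under a Lorentz boost. For $x'\ne0$ we have $1-|\nabla\psi_r|^2=(1-(W_r')^2)/\cosh^2\beta>0$ and
\[
\frac{\nabla\psi_r}{\sqrt{1-|\nabla\psi_r|^2}}
=\Big(\frac{r^{N-2}\,x'}{|x'|^{N-1}},\ \frac{-\sinh\beta}{\sqrt{1-W_r'(|x'|)^2}}\Big).
\]
This field is divergence free, so $\M\psi_r=0$ off the axis. Note also that $\psi_r(x)=r\psi_1(x/r)$.

On the unit sphere $\psi_1<d_C$. Indeed $\psi_1<L\le d_C$ if $x'\neq0$, while $\psi_1(\pm e_N)=\mp\tanh\beta$, $d_C(e_N)=0$ and $d_C(-e_N)=1$. The family $(u_r)$ is precompact, since its members are $1$-Lipschitz and vanish at $0$. By Lemma~\ref{le:rays} we can therefore fix $r$ so small that
\[
\psi_r\le u\ \text{ on }\partial B_r,\qquad u(-te_N)\ge t\tanh\beta=\psi_r(-te_N)\ \text{ for }0\le t\le r .
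\]
On $C$, which contains $K$ and the positive half of the axis, we have $\psi_r\le L\le0\le u$. So $\psi_r\le u$ on the boundary of $B_r\setminus(K\cup\{x'=0\})$, and by Lemma~\ref{le:comp} in all of $\overline B_r$. It remains to observe that $W_r(\varrho)\ge\varrho-r^{4-2N}\varrho^{2N-3}$.
\end{proof}

\begin{theorem}\label{th:tip}
Let $N\ge3$, let $K$ be a convex body with a round tip, and let $Q>0$. Then the set $\{\phi_{K,Q}\ge\lambda-t\}$ is not convex for any sufficiently small $t>0$.
\end{theorem}

\begin{proof}
Let $x_1$ be a point where a ball contained in $K$ touches $\partial C$. Then $x_1\ne0$, and the ball and $C$ have the same outer unit normal $\nu$ at $x_1$, with $x_1\cdot\nu=0$. With $\kappa$ as in Lemma~\ref{le:bounds}(b), the two points
\[
P_0=t\nu,\qquad P_1=x_1+(1+\kappa)t\nu
\]
belong to $\{u\le t\}$. For $t<1$ the point
\[
P=(1-t)P_0+tP_1=tx_1+(t+\kappa t^2)\nu
\]
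lies between them. It satisfies $|P|=O(t)$ and $L(P)\ge P\cdot\nu=t+\kappa t^2$. Proposition~\ref{pr:sat} gives
\[
u(P)\ge t+\kappa t^2-O(t^{2N-3}).
\]
Since $2N-3\ge3$, we obtain $u(P)>t$ for all small $t$.
\end{proof}

The phenomenon is not confined to singular conductors.

\begin{theorem}\label{th:generic}
Let $N\ge3$ and let $I\subset(0,\infty)$ be compact. The set $\mathcal U_I$ of convex bodies $K$ such that $\phi_{K,Q}$ is not quasi-concave for any $Q\in I$ is open and dense for the Hausdorff distance. In particular it contains smooth uniformly convex bodies, and polytopes, arbitrarily close to any given body. For a residual set of bodies $K$, $\phi_{K,Q}$ is not quasi-concave for any $Q>0$.
\end{theorem}

\begin{proof}
A function $\phi$ fails to be quasi-concave if and only if $\phi(z)<\min\{\phi(x),\phi(y)\}$ for some $x,y$ and some $z\in[x,y]$. By Lemma~\ref{le:cont} this is an open condition on $(K,Q)$. As $I$ is compact, $\mathcal U_I$ is open.

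By Theorem~\ref{th:tip}, density follows if bodies with a round tip are dense. Any convex body can be approximated by bodies $K'=P+\overline B_\eps(0)$, with $P$ a polytope. Let $y$ be a vertex of $P$, let $e$ be a unit vector in the interior of the normal cone of $P$ at $y$, and set $x_0=y+(\eps+\eps')e$. The circular cone with vertex $x_0$ circumscribed about $\overline B_\eps(y)$ is an intersection of half-spaces that support this ball. For small $\eps'>0$ their normals lie in the normal cone of $P$ at $y$, so they also support $K'$. Hence $\conv(K'\cup\{x_0\})$ has a round tip, and it tends to $K'$ as $\eps'\to0$.

Smooth uniformly convex bodies are dense, and so are polytopes. For the last assertion, intersect the sets $\mathcal U_{[1/j,j]}$.
\end{proof}

Our argument does not decide the question for a given polytope, such as the cube.

\section{Characterization of the equations with the convex ring property}

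In this section $N\ge2$. Dividing \eqref{E} by a positive function of the gradient, we assume that
\[
A(\zeta)\zeta\cdot\zeta=1\qquad\text{in }D .
\]
We write $\zeta=\nu/p$, with $|\nu|=1$ and $p>1/s_*$. Thus $\nu$ is the normal of the level surfaces and $p$ is their normal spacing. Define
\[
V(\nu,p)=A(\zeta)\zeta,\qquad \Sigma(\nu,p)=A(\zeta)-V\otimes V,\qquad \Gamma(t,\nu,p)=p\,f(t,\zeta).
\]
Then $V\cdot\nu=p$ and $\Sigma\nu=0$, and $\Sigma\ge0$ by the Cauchy-Schwarz inequality. Symmetric matrices are identified with bilinear forms. In terms of $H=pD^2u$, equation \eqref{E} reads
\begin{equation}\label{eq:H}
H(V,V)+\tr(\Sigma H)=\Gamma .
\end{equation}
For a subspace $E\subset\nu^\perp$ with orthogonal projection $\pi$, we let $\Sigma_E$ be the operator $\pi\Sigma\pi$ on $E$.

\begin{theorem}\label{th:ring}
Equation \eqref{E} has the convex ring property if and only if the following conditions hold for every unit vector $\nu$, with $p$ ranging over $(1/s_*,\infty)$.
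\begin{itemize}
\item[(C1)] The map $p\mapsto V(\nu,p)$ is affine.
\item[(C2)] For every subspace $E\subset\nu^\perp$ of dimension $N-2$, the function
\[
(p,B)\longmapsto\tr\big(\Sigma_E(\nu,p)B^{-1}\big)
\]
is convex, where $B$ runs through the positive definite symmetric operators on $E$.
\item[(C3)] For every $t\in\R$, the function $p\mapsto\Gamma(t,\nu,p)$ is concave.
\end{itemize}
\end{theorem}

Condition (C2) is void when $N=2$. For the necessity part we need an expansion of solutions in thin rings.

\begin{lemma}\label{le:thin}
Let $K$ be a convex body with smooth boundary. Let $\tau$ be a smooth function in a small neighbourhood of $\partial K$, zero on $\partial K$ and positive outside $K$, with $\nabla\tau\in D$. Fix $t_0\in\R$ and set
\[
g=\tr\big(A(\nabla\tau)D^2\tau\big)-f(t_0,\nabla\tau).
\]
For all small $\delta>0$, equation \eqref{E} has a solution $u\in C^2(\overline\Omega_\delta)$ in $\Omega_\delta=\{0<\tau<\delta\}$ such that $u=t_0+\tau$ on $\partial\Omega_\delta$, $\nabla u\in D$ in $\overline\Omega_\delta$, and, uniformly in $\Omega_\delta$,
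\[
u=t_0+\tau+\tfrac12\tau(\delta-\tau)\,g+O(\delta^3).
\]
\end{lemma}

\begin{proof}
Constants $C$ will not depend on $\delta$. We use the scaled H\"older norms on $\Omega_\delta$,
\[
\|h\|_k=\sum_{j=0}^k\delta^j\sup|D^jh|+\delta^{k+1/2}[D^kh]_{1/2}.
\]
Let $v=t_0+\tau+\frac12\tau(\delta-\tau)g$ and $\mathcal G(w)=\tr(A(\nabla w)D^2w)-f(w,\nabla w)$. The function $\mathcal G(v)$ is smooth in $(x,\delta)$. Where $\tau=\delta=0$ we have $v=t_0$, $\nabla v=\nabla\tau$ and $D^2v=D^2\tau-g\,\nabla\tau\otimes\nabla\tau$, so $\mathcal G(v)$ vanishes there by the normalization of $A$. Hence $\|\mathcal G(v)\|_0\le C\delta$.

The operator $\mathcal Lh=\tr(A(\nabla v)D^2h)$ is uniformly elliptic, and $\mathcal L[\tau(\delta-\tau)]=-2+O(\delta)$. Let $\mathcal L^{-1}$ be its inverse with zero boundary values. The maximum principle gives $\sup|\mathcal L^{-1}F|\le C\delta^2\sup|F|$. The interior and boundary Schauder estimates \cite[Chapter 6]{GT}, applied on balls of radius comparable to $\delta$, then yield
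\[
\|\mathcal L^{-1}F\|_2\le C\delta^2\|F\|_0 .
\]

Write $\mathcal G(v+h)=\mathcal G(v)+\mathcal Lh+\mathcal R(h)$, where
\[
\mathcal R(h)=\tr\Big[\big(A(\nabla v+\nabla h)-A(\nabla v)\big)\big(D^2v+D^2h\big)\Big]-f(v+h,\nabla v+\nabla h)+f(v,\nabla v).
\]
We have $\|\nabla h\|_0\le C\delta^{-1}\|h\|_2$ and $\|D^2h\|_0\le C\delta^{-2}\|h\|_2$. Therefore, on the ball $\{\|h\|_2\le\delta^{5/2}\}$,
\[
\|\mathcal R(h)-\mathcal R(\tilde h)\|_0\le C\delta^{-1}\|h-\tilde h\|_2 .
\]
So the map $h\mapsto-\mathcal L^{-1}(\mathcal G(v)+\mathcal R(h))$ has Lipschitz constant $C\delta$ on this ball, and it sends $0$ to a function of norm at most $C\delta^3$. For small $\delta$ it has a fixed point $h$ with $\|h\|_2\le C\delta^3$, and $u=v+h$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}: necessity]
Assume that \eqref{E} has the convex ring property. Fix $t_0\in\R$, $p_0>1/s_*$ and orthogonal unit vectors $\nu_0,\xi$. Put
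\[
E=\{\nu_0,\xi\}^\perp,\qquad V_0=V(\nu_0,p_0),\qquad V_1=\partial_pV(\nu_0,p_0).
\]
Note that $V_0\cdot\nu_0=p_0$ and $V_1\cdot\nu_0=1$. Fix also symmetric operators $B_0>0$ and $B_1$ on $E$. Below, $r>0$ is arbitrary, and $\eta\ne0$ is small independently of $r$ and may have either sign.

\medskip
\noindent{\sc Step 1:} a body whose boundary contains a segment.

Let $S(\sigma)$ denote either the zero operator on $E$ (the \emph{flat case}) or $(B_0+\eta\sigma B_1)^{-1}$ (the \emph{curved case}). Choose a smooth, convex, nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,4]$ and $\chi(9)>3$. For $x=\sigma\xi+z+\omega\nu_0$, with $z\in E$ and $|x|\le3$, set
\[
F(x)=\omega+\tfrac12S(\sigma)z\cdot z+\chi(|x|^2).
\]
The function $F$ is convex. In the curved case this follows from
\[
S(\sigma)z\cdot z=\max_{w\in E}\big(2w\cdot z-(B_0+\eta\sigma B_1)w\cdot w\big).
\]
Moreover $F(-\nu_0)<0$, and $F>0$ for $|x|=3$. Hence $K=r\{F\le0\}$ is a convex body with smooth boundary, contained in $B_{3r}$. Let $\nu$ be its outer unit normal and $\II=D\nu$ its second fundamental form. The boundary of $K$ contains the segment $\{r\sigma\xi:|\sigma|\le1\}$, on which
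\begin{equation}\label{eq:II}
\nu=\nu_0,\qquad \II\,\xi=0,\qquad \II|_E=S(\sigma)/r .
\end{equation}

\medskip
\noindent{\sc Step 2:} a foliation by convex surfaces.

Fix $R$ so large that
\[
V_0\cdot e+R(1-e\cdot\nu_0)>1/s_*\qquad\text{for all unit vectors }e .
\]
This is possible because the left-hand side equals $p_0$ at $e=\nu_0$. Let $Mx=\frac\eta r(x\cdot\xi)V_1$, and for small $t\ge0$ consider the convex bodies
\[
K^t=(I+tM)K+t\,\overline B_R(V_0-R\nu_0).
\]
Let $\nu_t(y)$ be the unit vector in the direction of $(I+tM)^{-T}\nu(y)$. Then $\partial K^t$ is parametrized by
\[
X(y,t)=(I+tM)y+t\big(V_0+R(\nu_t(y)-\nu_0)\big),\qquad y\in\partial K .
\]
The initial velocity and its normal component are
\[
U(y)=\partial_tX(y,0)=My+V_0+R(\nu(y)-\nu_0),\qquad \psi=U\cdot\nu .
\]
Since $|My|\le3|\eta||V_1|$ on $\partial K$, we have $\psi>1/s_*$ for small $\eta$. Hence $X$ is a diffeomorphism from $\partial K\times(-\eps,\eps)$ onto a neighbourhood of $\partial K$, for some $\eps>0$. The relation $\tau(X(y,t))=t$ defines a smooth function $\tau$, with $\nabla\tau=\nu/\psi\in D$ on $\partial K$. The sets $\Omega_\delta=\operatorname{int}K^\delta\setminus K$ are convex rings, and the solutions given by Lemma~\ref{le:thin} are regular.

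We compute $H=\psi D^2\tau$ on $\partial K$. Let $v$ be a tangent vector. Then $H(v,v)=\II(v,v)$. Differentiating $\nabla\tau\cdot U=1$ in the direction $v$ gives $H(U,v)=-Mv\cdot\nu$. Differentiating $\tau(X)=t$ twice in $t$ gives $H(U,U)=0$, because $\partial_t^2X(y,0)=2R\,\partial_t\nu_t|_{t=0}$ is tangent. Now the vector $v=V(\nu,\psi)-U$ is tangent. So the function $g$ of Lemma~\ref{le:thin} satisfies
\[
G:=\psi g=\II(v,v)-2Mv\cdot\nu+\tr(\Sigma\,\II)-\Gamma\qquad\text{on }\partial K,
\]
where $\Sigma$ and $\Gamma$ are evaluated at $(\nu,\psi)$ and $t=t_0$. At the point $y=r\sigma\xi$ we have $\psi=p_0+\eta\sigma$ and
\[
v=V(\nu_0,p_0+\eta\sigma)-V_0-\eta\sigma V_1=\tfrac12\eta^2\sigma^2\,\partial_p^2V(\nu_0,p_0)+O(\sigma^3).
\]
We regard $G$ on the segment as a function of $\sigma$. Since $\II(v,v)=O(\sigma^4)$, \eqref{eq:II} gives
\begin{equation}\label{eq:G}
G''(0)=-\frac{2\eta^3}{r}\,\xi\cdot\partial_p^2V
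+\frac1r\,\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}\tr\big(\Sigma_E(\nu_0,p_0+\eta\sigma)S(\sigma)\big)
-\eta^2\,\partial_p^2\Gamma ,
\end{equation}
where $\partial_p^2V$ is taken at $(\nu_0,p_0)$ and $\partial_p^2\Gamma$ at $(t_0,\nu_0,p_0)$.

\medskip
\noindent{\sc Step 3:} $G$ is convex on $[-1,1]$.

Otherwise there are $\sigma_1<\sigma_0<\sigma_2$ and an affine function $\ell$ such that $8\ell+G$ is negative at $\sigma_1,\sigma_2$ and positive at $\sigma_0$. The normal $\nu_t$ is constant along the segment, so
\[
Y(\sigma)=X(r\sigma\xi,\delta/2)+\delta^2\ell(\sigma)\nu_0
\]
is an affine function of $\sigma$. We have $\tau(Y)=\delta/2+\delta^2\ell/\psi+O(\delta^3)$. By Lemma~\ref{le:thin},
\[
u(Y(\sigma))=t_0+\frac\delta2+\delta^2\,\frac{8\ell(\sigma)+G(\sigma)}{8(p_0+\eta\sigma)}+O(\delta^3).
\]
For small $\delta$, the set $\{u\le t_0+\delta/2\}$ thus contains $Y(\sigma_1)$ and $Y(\sigma_2)$ but not $Y(\sigma_0)$. This contradicts the convex ring property.

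\medskip
\noindent{\sc Step 4:} conclusion.

By Step 3 the right-hand side of \eqref{eq:G} is nonnegative. In the flat case its middle term vanishes. Letting $r\to0$ and using both signs of $\eta$, we get $\xi\cdot\partial_p^2V=0$. This holds for every unit vector $\xi\perp\nu_0$, and $\nu_0\cdot\partial_p^2V=0$ because $V\cdot\nu_0=p$. So (C1) holds. The same inequality then gives $\partial_p^2\Gamma\le0$, which is (C3).

In the curved case, letting $r\to0$ shows that the Hessian at $(p_0,B_0)$ of the function in (C2) is nonnegative in the direction $(1,B_1)$. Since $B_1$ is arbitrary, it is nonnegative in all directions, by homogeneity and continuity. This proves (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}: sufficiency]
Assume (C1)--(C3) and let $u$ be a regular solution in $\Omega=\operatorname{int}K_1\setminus K_0$. Define $u^*$ on $K_1$ by
\[
\{u^*\le t\}=\conv\{u\le t\}\qquad\text{for all }t .
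\]
Then $u^*$ is lower semicontinuous and $u^*\le u$. Suppose that $u^*\not\equiv u$.

\medskip
\noindent{\sc Step 1:} a contact point.

Let $w=u+\eps e^{ku}$. Since $\nabla u$ ranges in a compact subset of $D$, there are $c,C>0$ such that, whenever $k\ge1$ and $\eps ke^{kt_1}$ is small,
\begin{equation}\label{eq:sub}
\tr\big(A(\nabla w)D^2w\big)-f(u,\nabla w)\ge\eps e^{ku}(ck^2-Ck)\qquad\text{in }\Omega .
\end{equation}
Fix $k$ so that the right-hand side is positive. For small $\eps>0$, the function $w-u^*$ attains its maximum over $K_1$ at a point $z$ where $u(z)>t:=u^*(z)$. Then $z\notin K_0$, so $t_0<t<t_1$. As $\conv\{u\le t\}\subset\operatorname{int}K_1$, we get $z\in\Omega$.

The point $z$ is not in the interior of $\conv\{u\le t\}$, for otherwise $w$ would have a local maximum at $z$, whereas $\nabla w(z)\ne0$. Let $\nu$ be the outer unit normal of a hyperplane supporting this set at $z$. We can write $z=\sum_i\mu_ix_i$, with $\mu_i>0$, $\sum_i\mu_i=1$, and distinct points $x_i\in\{u\le t\}$ lying on that hyperplane. There are at least two of them, because $u(z)>t$. Since $u>t$ on the outer side of the hyperplane,
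\[
u(x_i)=t,\qquad\nabla u(x_i)=\nu/p_i,\qquad H_i:=p_iD^2u(x_i)\ge0\ \text{ on }\nu^\perp ,
\]
for some $p_i>1/s_*$. Put $p_0=\sum_i\mu_ip_i$ and $H_0=p_0D^2w(z)$.

\medskip
\noindent{\sc Step 2:} variations.

Let $\gamma,m\in\R$, and let $y_i\in\R^N$ satisfy $y_i\cdot\nu=\gamma p_i$. The curves
\[
x_i(r)=x_i+ry_i-\tfrac12r^2H_i(y_i,y_i)\,\nu
\]
satisfy $u(x_i(r))=t+\gamma r+o(r^2)$. For small $r$, the point
\[
z(r)=\sum_i\mu_ix_i(r)+mr\big(x_1(r)-x_2(r)\big)
\]
is a convex combination of the $x_i(r)$. By the choice of $z$,
\[
w(z(r))-w(z)\le u^*(z(r))-t\le\gamma r+o(r^2).
\]
The first-order terms give $\nabla w(z)=\nu/p_0$. If $m\gamma=0$, the second-order terms give
\begin{equation}\label{eq:var}
H_0(y,y)\le\sum_i\mu_iH_i(y_i,y_i),\qquad\text{where }y=\sum_i\mu_iy_i+m(x_1-x_2).
\end{equation}

\medskip
\noindent{\sc Step 3:} comparison of the equations.

For $i\ge0$ write $\mathsf V_i=V(\nu,p_i)$ and $\Sigma_i=\Sigma(\nu,p_i)$. We take $\gamma=1$, $m=0$ and $y_i=\mathsf V_i$ in \eqref{eq:var}. By (C1),
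\begin{equation}\label{eq:normal}
H_0(\mathsf V_0,\mathsf V_0)\le\sum_i\mu_iH_i(\mathsf V_i,\mathsf V_i).
\end{equation}

Now let $E=\{\nu,x_1-x_2\}^\perp$, and let $\pi$ be the orthogonal projection of $\nu^\perp$ onto $E$. For $\theta>0$ and $i\ge1$, let $H_i^\theta$ be the positive definite operator on $\nu^\perp$ associated with the form $H_i+\theta I$. Define operators on $E$ by
\[
B_i=\pi(H_i^\theta)^{-1}\pi,\qquad B_0=\sum_i\mu_iB_i .
\]
The minimum of $H_i^\theta(y,y)$ for given $\pi y$ is $B_i^{-1}(\pi y,\pi y)$. Hence $H_i^\theta\ge\pi B_i^{-1}\pi$ on $\nu^\perp$. Given $y\in\nu^\perp$, choose $y_i=(H_i^\theta)^{-1}B_0^{-1}\pi y$. Then $\pi\sum_i\mu_iy_i=\pi y$, so $y-\sum_i\mu_iy_i$ is a multiple of $x_1-x_2$. We may therefore use \eqref{eq:var} with $\gamma=0$, and we get
\[
H_0(y,y)\le\sum_i\mu_iH_i^\theta(y_i,y_i)=B_0^{-1}(\pi y,\pi y).
\]
Recalling that $\Sigma_i\ge0$ and $\Sigma_i\nu=0$, we deduce from (C2) that
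\[
\tr(\Sigma_0H_0)\le\tr\big(\Sigma_E(\nu,p_0)B_0^{-1}\big)\le\sum_i\mu_i\tr\big(\Sigma_E(\nu,p_i)B_i^{-1}\big)\le\sum_i\mu_i\tr(\Sigma_iH_i^\theta).
\]
When $N=2$ the two middle terms are zero. We let $\theta\to0$ and add \eqref{eq:normal}. Using \eqref{eq:H} at the points $x_i$, and then (C3), we find
\[
H_0(\mathsf V_0,\mathsf V_0)+\tr(\Sigma_0H_0)\le\sum_i\mu_i\Gamma(t,\nu,p_i)\le\Gamma(t,\nu,p_0).
\]
By \eqref{eq:sub}, the left-hand side is strictly larger than $\Gamma(u(z),\nu,p_0)$. This is at least $\Gamma(t,\nu,p_0)$, because $u(z)>t$ and $f$ is nondecreasing. The contradiction shows that $u^*\equiv u$.
\end{proof}

\begin{remark}\label{rem:plane}
Condition (C1) is a true restriction in anisotropic media, already in the plane. For the equation
\[
\partial_1\big(\partial_1u+(\partial_1u)^3\big)+\partial_2^2u=0
\]
and $\nu=(1,1)/\sqrt2$, the second component of $V$ is $2\sqrt2\,p^3/(4p^2+3)$. This is not affine in $p$, so the convex ring property fails.
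\end{remark}

\section{Isotropic media and the approximated problem}

Let $a$ be smooth on $(0,s_*)$, with $a>0$ and $a+sa'>0$. Let $f_0$ be smooth on $\R\times(0,s_*)$ and nondecreasing in its first variable. We consider
\begin{equation}\label{eq:iso}
\dv\big(a(|\nabla u|)\nabla u\big)=f_0(u,|\nabla u|),
\end{equation}
and we set
\[
k(s)=\sqrt{\frac{a(s)}{a(s)+sa'(s)}},\qquad h(t,s)=\frac{f_0(t,s)}{s^2\,(a(s)+sa'(s))}.
\]
The convexity of $k$ and the concavity of $h$ in $s$ are the structure conditions of Korevaar \cite{Ko}, written in our sign convention.

\begin{corollary}\label{cor:iso}
For $N\ge3$, equation \eqref{eq:iso} has the convex ring property if and only if $k$ is convex and $h(t,\cdot)$ is concave for all $t$. For $N=2$ it has this property if and only if $h(t,\cdot)$ is concave for all $t$.
\end{corollary}

\begin{proof}
With $c(p)=p\,k(1/p)$ we have
\[
V=p\nu,\qquad\Sigma=c(p)^2(I-\nu\otimes\nu),\qquad\Gamma=p\,h(t,1/p).
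\]
So (C1) always holds. For any smooth $\varphi$, the second derivative of $p\,\varphi(1/p)$ is $p^{-3}\varphi''(1/p)$. Hence (C3) means that $h(t,\cdot)$ is concave, and $c$ is convex if and only if $k$ is convex.

It remains to see that, for $N\ge3$, the function $c(p)^2\tr B^{-1}$ is convex if and only if $c$ is. The function $(\gamma,B)\mapsto\gamma^2\tr B^{-1}$ is convex, and it is increasing in $\gamma>0$. This gives one implication. For the other, take $B=\ell(p)I$, where $\ell$ is the tangent line of $c$ at $p_0$, and note that $(c^2/\ell)''(p_0)=2c''(p_0)$.
\end{proof}

For the $m$-Laplacian $k$ is constant, and for the minimal surface operator $k(s)=\sqrt{1+s^2}$, in agreement with \cite{Le,Ko}. The Taylor approximations of the Born-Infeld model, cf. \cite{BDP,BDPR}, correspond to
\[
a_n(s)=\sum_{j=1}^n\alpha_js^{2j-2},\qquad\text{where }(1-s^2)^{-1/2}=\sum_{j=1}^\infty\alpha_js^{2j-2}.
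\]

\begin{corollary}\label{cor:examples}
Let $N\ge3$.
\begin{itemize}
\item[(a)] Let $0<s_*\le1$ be arbitrary. The convex ring property fails for $\M u=0$, and for $\dv(a_n(|\nabla u|)\nabla u)=0$ with any $n\ge2$.
\item[(b)] Let $1<m<q$ and $s_*=\infty$. The equation $\Delta_mu+\Delta_qu=0$ has the convex ring property if and only if $q-m\le1$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) In all these cases $a$ is even and analytic near $0$, with $a(s)=1+\frac12s^2+O(s^4)$. Hence $k''(0)=-1$, and $k$ is not convex on any interval $(0,s_*)$.

(b) Here $a(s)=s^{m-2}+s^{q-2}$. With $\gamma=q-m$ we have $k(s)=k_0(s^\gamma)$, where
\[
k_0(\sigma)^2=\frac1{q-1}\Big(1+\frac{\gamma}{m-1+(q-1)\sigma}\Big).
\]
The function $k_0^2$ is a sum of log-convex functions. So $k_0$ is convex, and clearly $k_0'<0$ on $[0,\infty)$. If $\gamma\le1$, then $s^\gamma$ is concave and $k$ is convex. If $\gamma>1$, then $k''(s)\sim\gamma(\gamma-1)k_0'(0)s^{\gamma-2}<0$ as $s\to0$.
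\end{proof}

Finally we return to a single conductor, with $N\ge3$. Let $\phi^n_K$ be the equilibrium potential of unit charge in the model where $\mathcal J(\phi)$ is replaced by $\sum_{j=1}^n\frac{\alpha_j}{2j}\|\nabla\phi\|_{2j}^{2j}$, with $n>N/2$. For smooth $K$, it is shown in \cite[Section 5]{BDPR} that $\phi^n_K$ is well defined, and that every subsequence has a further subsequence converging locally uniformly to $\phi_{K,1}$.

\begin{proposition}\label{pr:approx}
Arbitrarily close to any convex body there is a smooth uniformly convex body $K$ such that $\phi^n_K$ is not quasi-concave for any sufficiently large $n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:generic} we can choose such a body in $\mathcal U_{\{1\}}$. Then $\phi_{K,1}(z)<\min\{\phi_{K,1}(x),\phi_{K,1}(y)\}$ for some $x,y$ and some $z\in[x,y]$. Since $\phi^n_K\to\phi_{K,1}$ locally uniformly, the same inequality holds for $\phi^n_K$ when $n$ is large.
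\end{proof}

\end{document}
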